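# Many Weak Instruments under Unrestricted Heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikusheva and Sun (2022) showed that, with $K$ instruments, the structural coefficient can be tested consistently exactly when the concentration parameter outgrows $\sqrt K$. Their sufficiency result needs leverages bounded away from one, error variances in a fixed range, and an upper bound on instrument strength. We find the threshold for every instrument matrix, in finite samples, for tests that control size under arbitrary error variances. With leverages $P_{ii}$, let $K^*=\sum_iP_{ii}/(1-P_{ii})$ and $b=1/(1-\max_iP_{ii})$. Alternatives at distance $\delta$ are detectable if and only if the concentration parameter is large relative to $\sqrt{K^*}/\delta+b/\delta^2$. A single scale-invariant test attains this threshold. Its size guarantee uses a bound on the densities of the standardized errors, and we show that this bound cannot be dropped. Under moment conditions alone, and when $b=o(\sqrt{K^*})$, a test with normal critical values attains the threshold for fixed alternatives.

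**Key words:** instrumental variables, weak identification, leverage, heteroscedasticity, minimax testing.

**JEL classification codes:** C12, C36, C55.

## 1 Introduction

Large instrument sets usually come from interactions, as in Angrist and Krueger (1991), or from the assignment of cases to decision makers. As the interactions become finer, some observations come close to determining their own first-stage fit. The error variance may also differ by orders of magnitude across cells, and the researcher seldom knows by how much.

Mikusheva and Sun (2022), henceforth MS, defined weak identification in this environment through the existence of a consistent test. Their Theorem 1 rules out such a test when the concentration parameter is $O(\sqrt K)$. Their Theorem 4 gives a consistent jackknife Anderson–Rubin (AR) test when it grows faster. The second result assumes that $K\to\infty$, that the leverages stay away from one, that the error variances stay in a fixed range, and that the concentration parameter is $o(K)$. This paper asks what the threshold is without these four restrictions, and whether one test can attain it.

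First, we prove an impossibility result for every design. The number of instruments is replaced by $K^*$, the sum of the leverage odds, and a second term reflects the largest leverage. No test has guaranteed power near one against alternatives at distance $\delta$ unless the concentration parameter is large relative to
$$\Lambda(\delta)=\frac{\sqrt{K^*}}{\delta}+\frac{b}{\delta^2}.$$

Second, we construct a test that attains this bound for all designs and all $\delta\le1$ at once. It controls size in finite samples, whatever the error variances and the first stage. It uses no bound on the variances, so the usual argument, which estimates the variance of the statistic consistently, is unavailable. We use instead a normalizer that is unlikely to be much too small under the null and is not much inflated by the signal under the alternative.

Third, we return to the moment conditions of MS and give an AR test with normal critical values. It is asymptotically exact, and it attains the threshold for fixed alternatives whenever $b=o(\sqrt{K^*})$. This extends their consistency result to unbalanced designs and removes their upper bound on strength.

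**Relation to the Literature.** The closest work is MS. Related jackknife AR and score tests appear in Crudu et al. (2021), Matsushita and Otsu (2024), Lim et al. (2024a) and Mikusheva and Sun (2024). Dovì et al. (2024) and Lim et al. (2024b) regularize the projection, and Anatolyev and Sølvsten (2023) use leave-three-out variance estimators. Huo et al. (2026) derive the detection boundaries of cluster jackknife AR and score tests; for balanced designs their score boundary is the rate found here. These results are asymptotic, restrict the error variances, and do not show what is impossible in an unbalanced design.

Pötscher and Preinerstorfer (2025) study finite-sample size control under unrestricted heteroscedasticity in linear regression. Moreira et al. (2026) characterize distinguishability in IV models with known covariance. Laurent et al. (2012) and Chhor et al. (2022) obtain detection rates for known unequal variances. To our knowledge the threshold $\Lambda$ is new.

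We borrow several tools. The leave-one-out fit is that of Angrist et al. (1999), also central to Kline et al. (2020). The lower bound uses the mixture method (Ingster and Suslina, 2003). The second component of our tests resembles the power enhancement of Fan et al. (2015), and Proposition 1 uses decoupling by random splitting (de la Peña and Giné, 1999).

Section 2 describes what the results mean for applications. Section 3 proves the lower bound, Section 4 attains it, and Section 5 gives the test with normal critical values. Section 6 concludes. Proofs are in the Appendix.

## 2 Leverage and Identification: Empirical Practice

Both $K^*$ and $b$ can be computed from the first-stage leverages before looking at any outcome. For fixed alternatives the concentration parameter should be compared with $\sqrt{K^*}+b$. Since $K^*\ge K$, the $\sqrt K$ rule is correct if and only if $K^*=O(K)$ and $b=O(\sqrt K)$.

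| Design | Order of $\sqrt{K^*}+b$ |
|---|---|
| Leverages bounded away from one | $\sqrt K$ |
| Group indicators, all groups of size at least two | $\sqrt K$ |
| All leverages equal to $K/N<1$ | $\sqrt{KN/(N-K)}$ |
| One leverage equal to $1-1/K$, the rest bounded away from one | $K$ |
| Some leverage equal to one | $\infty$ |

The third row contains the correction that Anatolyev and Gospodinov (2011) found under homoscedasticity. By Jensen's inequality it is the smallest order possible for given $N$ and $K$. The last two rows show that one observation can change the threshold, because a first stage concentrated on it cannot be told apart from a large error variance.

The critical value in Section 4 is chosen to make the proof short, and it is very conservative. For applications with $b$ small relative to $\sqrt{K^*}$, the test in Section 5 is the usable one.

## 3 Weak Identification in an Arbitrary Design

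We use the model of MS,
$$Y_i=\beta X_i+e_i,\qquad X_i=\Pi_i+v_i,\qquad i=1,\dots,N,$$
with fixed instruments $Z$ and no controls. The pairs $(e_i,v_i)$ are independent across $i$, with mean zero and finite variances. Within a pair the dependence is arbitrary. Let $P$ be the projection on the column space of $Z$, of rank $K\ge1$, and let $M=I-P$. Define
$$w_i=\frac{P_{ii}}{1-P_{ii}},\qquad K^*=\sum_iw_i,\qquad b=1+\max_iw_i,\qquad \Lambda(\delta)=\frac{\sqrt{K^*}}{\delta}+\frac b{\delta^2}.$$
The last three are infinite if some $P_{ii}=1$. We test $H_0:\beta=\beta_0$ at a level $\alpha\in(0,1)$, and write
$$\Delta=\beta-\beta_0,\qquad y=Y-\beta_0X=\Delta\Pi+\eta,\qquad \eta=e+\Delta v.$$

Fix $L\ge1$. Call a mean-zero random variable *regular* if it is zero, or if after division by its standard deviation it has a density bounded by $L$. Normal, uniform, Laplace and centered exponential variables are regular with $L=1$, at every scale.

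**Assumption 1.** *Each $e_i$ and each $v_i$ is regular.*

A test has *level $\alpha$* if it rejects with probability at most $\alpha$ whenever $\beta=\beta_0$ and Assumption 1 holds. The variances and the vector $\Pi\in\mathbb R^N$ are unrestricted.

For $\delta\in(0,1]$ and $\lambda,\sigma>0$, let $\mathcal A(\delta,\lambda,\sigma)$ be the set of distributions with
$$|\Delta|\ge\delta,\qquad M\Pi=0,\qquad \Pi'\Pi\ge\lambda,\qquad \max_i\{\operatorname{Var}e_i,\operatorname{Var}v_i\}\le\sigma^2.$$
Thus $\lambda/\sigma^2$ plays the role of the concentration parameter. The *guaranteed power* of a test is the infimum of its rejection probability over this set.

**Theorem 1.** *Consider any $N$, $Z$, $\delta\in(0,1]$, $\lambda$ and $\sigma$, and any test of level $\alpha$, possibly randomized.*

*(i) For every $r<\infty$ there is $\varepsilon>0$, depending only on $(r,\alpha)$, such that the guaranteed power is at most $1-\varepsilon$ whenever $\lambda\le r\sigma^2\Lambda(\delta)$.*

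*(ii) For every $\varepsilon>0$ there is $r>0$, depending only on $(\varepsilon,\alpha)$, such that the guaranteed power is at most $\alpha+\varepsilon$ whenever $\lambda\le r\sigma^2\Lambda(\delta)$.*

*Both statements remain true if size is required only for Gaussian errors with a linear first stage, and power only against homoscedastic Gaussian alternatives.*

Theorem 1 of MS concerns tests that know a common error covariance. Ours concerns heteroscedasticity-robust tests and gives a larger threshold in unbalanced designs.

The two terms of $\Lambda$ come from two ways of imitating a signal. For the first, we draw $\Pi$ from a Gaussian law whose covariance is as nearly diagonal as the design permits. The null absorbs the diagonal into the error covariances. For the second, we concentrate $\Pi$ on the observation of largest leverage, and the null gives that observation a large variance.

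## 4 A Self-Normalized Jackknife Test

From now on $b<\infty$. Let $A$ be the matrix with
$$A_{ii}=0,\qquad A_{ij}=\frac{P_{ij}}{1-P_{ii}}\quad(j\ne i).$$
For a vector $x$ put $\hat x=Ax$, so that $\hat x_i$ is the fitted value from a regression on $Z$ that omits observation $i$. As a proxy for the scale of $e_i$ we use
$$z_i=\min\{|y_i|,\ |y_i-\hat y_i|\}.$$
Our test rejects when
$$\Big(\sum_iy_i\hat X_i\Big)^2>t\sum_iz_i^2\hat X_i^2\qquad\text{or}\qquad \|A'y\|^2>t\sum_iw_iz_i^2,\tag{1}$$
where $t=12\cdot48^6L^4/\alpha^7$. The test is invariant to rescaling $y$ and $X$, and it does not depend on $\delta$, $\lambda$ or $\sigma$.

### 4.1 Size

Under the null, and given the other observations, $z_i$ is the distance from $e_i$ to the nearer of two fixed points. Regularity makes it unlikely that $z_i$ is much smaller than the standard deviation of $e_i$. This property passes to weighted sums without any law of large numbers.

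**Theorem 2.** *For every design with $b<\infty$, the test (1) has level $\alpha$.*

### 4.2 Power

Each argument of the minimum in $z_i$ has a purpose. The residual $y_i-\hat y_i$ is free of a linear signal, but it is noisy when leverage is high. The raw value $y_i$ has little noise but contains the signal.

The second inequality in (1) handles a problem specific to unbalanced designs. The first statistic contains the noise term $\Delta\Pi'Av$, which can exceed the signal $\Delta\Pi'\Pi$. This requires $\|A'\Pi\|$ to be large, and then the second inequality detects the alternative.

**Theorem 3.** *Let $\varepsilon\in(0,1)$ and $C=240^2t/\varepsilon^2$. Suppose that $|\Delta|\ge\delta$ for some $\delta\in(0,1]$, that all error variances are at most $\sigma^2$, and that*
$$\Pi'\Pi\ge C\sigma^2\Lambda(\delta),\qquad \|\Pi-A\Pi\|^2\le\Pi'\Pi/C.\tag{2}$$
*Then the test (1) rejects with probability at least $1-\varepsilon$.*

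Theorem 3 needs neither Assumption 1 nor moments beyond the second. It is uniform over distant alternatives and has no upper bound on $\Pi'\Pi$. The second condition in (2) holds for every linear first stage. Since $\|\Pi-A\Pi\|\le b\|M\Pi\|$, it also holds for large $K$ under the balanced design and approximate linearity conditions of MS.

Theorems 1–3 together give our main result.

**Corollary 1.** *Take any sequence of designs and any $\delta_N\in(0,1]$, $\lambda_N$ and $\sigma_N$. There is a sequence of level $\alpha$ tests whose guaranteed power on $\mathcal A(\delta_N,\lambda_N,\sigma_N)$ tends to one if and only if*
$$\frac{\lambda_N/\sigma_N^2}{\sqrt{K^*}/\delta_N+b/\delta_N^2}\to\infty.$$
*When this holds, the test (1) is such a sequence.*

The number of instruments may be fixed, proportional to $N$, or as large as $N-1$.

The null hypothesis is unchanged if observation $i$ is divided by a known $\omega_i>0$. The corollary therefore also covers alternatives with variances at most $\sigma^2\omega_i^2$, for any given profile $\omega$. Strength is then measured by $\sum_i\Pi_i^2/\omega_i^2$, and $\Lambda$ and the test are computed from the rescaled data.

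### 4.3 The role of regularity

Regularity of $v_i$ excludes binary treatments. It can be removed in the two leading cases.

**Proposition 1.** *Each of the following tests has rejection probability at most $\alpha$ under the null, assuming only that the pairs $(e_i,X_i)$ are independent across $i$ and that each $e_i$ is regular.*

*(a) Replace $\hat X$ by $\hat y$ in (1). Theorem 3 then holds with $(\sqrt{K^*}+b)/\delta^2$ in place of $\Lambda(\delta)$.*

*(b) Replace $\hat X_i^2$ on the right side of the first inequality in (1) by $W_i=\hat X_i^2+\sum_jA_{ij}^2X_j^2$. Theorem 3 then holds with $b^2C$ in place of $C$.*

So no condition on the distribution of $X_i$ is needed for size in order to attain the threshold, either for fixed alternatives in every design or for all alternatives in balanced designs.

Regularity of the structural errors cannot be dropped, even when the design is balanced.

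**Proposition 2.** *Suppose the column space of $Z$ contains the indicator of a pair of observations. Suppose a test has rejection probability at most $\alpha$ under every null with symmetric errors whose standardized sixth moments are at most 15. Then its guaranteed power is at most $4\alpha$, for all $\delta\in(0,1]$, $\lambda$ and $\sigma$.*

## 5 Normal Critical Values

When the variances stay in a fixed range, as in MS, densities are not needed and the size can be made asymptotically exact. Let $\tau=(\sqrt{K^*}/b)^{1/2}$ and $q_i=\min\{y_i^2,\tau\}$, and put
$$\widehat V=\sum_iq_i\hat y_i^2+\sum_i\sum_{j\ne i}A_{ij}A_{ji}q_iq_j.$$
Every term is nonnegative. With $\Phi$ the standard normal distribution function, reject when
$$y'Ay>\Phi^{-1}(1-\alpha)\sqrt{\widehat V}\qquad\text{or}\qquad\|A'y\|^2>2\sum_iw_iq_i.\tag{3}$$

**Theorem 4.** *Suppose $b/\sqrt{K^*}\to0$, and let $c^*$ and $C^*$ be positive constants.*

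*(i) If $\beta=\beta_0$, $\min_i\mathbb Ee_i^2\ge c^*$ and $\max_i\mathbb Ee_i^4\le C^*$, the rejection probability of (3) tends to $\alpha$.*

*(ii) If $\Delta$ is bounded, all error variances are at most $C^*$, $\|\Pi-A\Pi\|\le\|\Pi\|/2$, and $\Delta^2\Pi'\Pi/\sqrt{K^*}\to\infty$, the rejection probability tends to one.*

The hypotheses of the consistency statement in Theorem 4 of MS imply those above. We no longer need $\Pi'\Pi/K\to0$, and with equal leverages the design condition is just $K\to\infty$ and $N-K\to\infty$.

The rate in (ii) cannot be improved for fixed alternatives. When $b=o(\sqrt{K^*})$ and $\delta$ is fixed, only Case 1 in the proof of Theorem 1 arises for large $N$. That case uses Gaussian errors whose covariance eigenvalues lie in a fixed positive range, as MS assume.

## 6 Conclusion

For tests robust to unrestricted heteroscedasticity, the strength needed to detect an alternative at distance $\delta$ is of order $\sqrt{K^*}/\delta+b/\delta^2$ in every design. One test attains this order, and the $\sqrt K$ rule is the balanced special case.

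Three limitations remain. The constants are not sharp. For local alternatives in unbalanced designs, we attain the bound only when the first-stage errors are regular. Finally, the model has no controls. This is a real restriction for the finite-sample results, since partialling out controls destroys independence across observations.

## 7 Appendix with Proofs

Write $D=\operatorname{diag}(w_i)$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

**Proof of Theorem 1.** Rescale $(Y,X)$ so that $\sigma^2=2$, and regard $(y,X)$ as the data. Let $\psi$ be the test and $p$ its guaranteed power. Suppose $\lambda\le2r\Lambda(\delta)$, and fix $\gamma\in(0,1]$ with $16r\gamma\le1$.

*Case 1: $b<\infty$ and $b\le\gamma\delta\sqrt{K^*}$.* Then $\lambda\le4r\sqrt{K^*}/\delta$. With $a=8r$, put
$$\Gamma=\frac{a(P+PDP)}{\delta\sqrt{K^*}},\qquad U=\operatorname{diag}(u_i)=\frac{aD}{\sqrt{K^*}},\qquad R=\delta\Gamma-U.$$
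We have $0\le u_i\le a\gamma\le1/2$. Also $\operatorname{tr}(P+PDP)=K+\sum_iw_iP_{ii}=K^*$, so $\operatorname{tr}\Gamma\ge2\lambda$.

The matrices $P$ and $D-PDP$ are orthogonal in the trace inner product, and
$$\|D-PDP\|_F^2=\|MDM\|_F^2+2\|PDM\|_F^2\le2\|DM\|_F^2=2\sum_iw_iP_{ii}.$$
Hence $\|R\|_F^2\le a^2(K+2\sum_iw_iP_{ii})/K^*\le2a^2$.

Draw $\Pi\sim N(0,\Gamma)$, independently of the errors. Then $M\Pi=0$. Since $\|P+PDP\|\le b$, Chebyshev's inequality gives
$$\mathbb P(\Pi'\Pi<\lambda)\le\frac{8\operatorname{tr}\Gamma^2}{(\operatorname{tr}\Gamma)^2}\le\frac{8b}{K^*}\le8\gamma^2.$$

Under the alternative take $\Delta=\delta$ and $(\eta_i,v_i)\sim N(0,I_2)$, so that $\operatorname{Var}e_i=1+\delta^2\le2$. Under the null take $(e_i,v_i)$ Gaussian with variances $1+\delta u_i$ and $1$ and covariance $u_i$. The eigenvalues of this covariance matrix lie in $[1/2,2]$. The two mixture laws $\mathbb P_1$ and $\mathbb P_0$ of $(y,X)$ are centered Gaussian, with covariances
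$$\Sigma_1=\begin{pmatrix}I+\delta^2\Gamma&\delta\Gamma\\ \delta\Gamma&I+\Gamma\end{pmatrix}\succeq I,\qquad \Sigma_0=\begin{pmatrix}I+\delta U&U\\U&I+\Gamma\end{pmatrix}\succeq\tfrac12I.$$
The difference $E=\Sigma_1-\Sigma_0$ has blocks $\delta R,R,R,0$. Bounding the Kullback–Leibler divergence by its symmetrized version,
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_1)\le\tfrac12\operatorname{tr}(\Sigma_0^{-1}E\Sigma_1^{-1}E)\le\|E\|_F^2\le6a^2=384r^2.$$

We know $\mathbb E_0\psi\le\alpha$. Pinsker's inequality gives $\mathbb E_1\psi\le\alpha+14r$. The data-processing inequality gives
$$(1-\alpha)\log\frac1{1-\mathbb E_1\psi}-\log2\le384r^2,$$
so $1-\mathbb E_1\psi\ge\kappa(r):=\exp\{-(384r^2+\log2)/(1-\alpha)\}$. Therefore
$$p\le\min\{\alpha+14r,\ 1-\kappa(r)\}+8\gamma^2.\tag{4}$$

*Case 2: all other designs.* Now $\delta^2\lambda/b\le4r/\gamma$, where the left side is zero if $b=\infty$. Let $i$ have the largest leverage, let $\iota$ be the $i$th coordinate vector, and fix $\Pi=\sqrt{\lambda/P_{ii}}\,P\iota$. Then
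$$\Pi'\Pi=\lambda,\qquad \|\Pi-\Pi_i\iota\|^2=\lambda(1-P_{ii})=\lambda/b.$$

Fix $0<h<(1-\alpha)/2$. Take independent $\eta\sim N(0,I)$ and $v\sim N(0,h^4I)$, and set $X=\Pi+v$. Let $\mathbb P_\Delta$ be the law of $(y,X)$ when $y=\Delta\Pi+\eta$, and let $\mathbb Q_\Delta$ be its law when $y=\Delta\Pi_i\iota+\eta$. For $\delta\le|\Delta|\le\delta/h^2$ we have $\operatorname{Var}e_j=1+\Delta^2h^4\le2$, so $\mathbb P_\Delta\in\mathcal A(\delta,\lambda,\sigma)$.

Average $\mathbb Q_\Delta$ over $\Delta\sim N(0,\delta^2/h^2)$. The result is a Gaussian null distribution in which $e_i$ has an enlarged variance. The range $\delta\le|\Delta|\le\delta/h^2$ has probability at least $1-2h$. Hence some $\Delta$ in this range satisfies $\mathbb E_{\mathbb Q_\Delta}\psi\le\alpha/(1-2h)<1$.

For this $\Delta$, the laws $\mathbb P_\Delta$ and $\mathbb Q_\Delta$ differ by a standardized Gaussian shift of length $|\Delta|\sqrt{\lambda/b}$. The Neyman–Pearson lemma gives
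$$p\le\Phi\Big(\Phi^{-1}\Big(\frac\alpha{1-2h}\Big)+\frac2{h^2}\sqrt{\frac r\gamma}\Big).\tag{5}$$

For (i), take $h=(1-\alpha)/4$ and $\gamma$ so small that also $8\gamma^2\le\kappa(r)/2$. Both (4) and (5) are then below one. For (ii), choose $\gamma$ and $h$ small first, and then $r$ small. $\square$

**Lemma 1.** *If $b<\infty$, the following hold.*

*(a) $A=P-DM$, $\|A\|\le b$, and $(x-Ax)_i=(Mx)_i/M_{ii}$.*

*(b) $\sum_jA_{ij}^2=w_i$, so $\|A\|_F^2=K^*$.*

*(c) If $(\xi_i,\zeta_i)$ are independent mean-zero pairs with finite variances and $x=m+\zeta$ for a fixed vector $m$, then $\mathbb E(\xi'Ax)^2\le2\sum_i\mathbb E\xi_i^2\,\mathbb E\hat x_i^2$.*

**Proof of Lemma 1.** Part (a) follows by comparing entries. Part (b) follows from $\sum_{j\ne i}P_{ij}^2=P_{ii}M_{ii}$. For (c), the zero diagonal gives
$$\mathbb E(\xi'Ax)^2=\sum_i\mathbb E\xi_i^2(Am)_i^2+\sum_{i\ne j}A_{ij}^2\mathbb E\xi_i^2\,\mathbb E\zeta_j^2+\sum_{i\ne j}A_{ij}A_{ji}\mathbb E(\xi_i\zeta_i)\mathbb E(\xi_j\zeta_j).$$
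By Cauchy–Schwarz, the third sum is at most the second. $\square$

**Proof of Theorem 2.** Under the null $y=e$. Let $\sigma_i^2=\operatorname{Var}e_i$ and $u=(\alpha/48)^{3/2}/L<1/4$, so that $t=12/(\alpha u^4)$.

We use the following observation. Suppose $F_i\ge0$, the $m_i\ge0$ are constants, and $\mathbb P(F_i<m_i)\le p$ for each $i$. Then, under any dependence,
$$\mathbb P\Big(\sum_iF_i<\tfrac12\sum_im_i\Big)\le2p.\tag{6}$$
This is Markov's inequality applied to $\sum_im_i\mathbf 1\{F_i<m_i\}$.

Since $\hat y_i$ does not involve observation $i$, regularity gives
$$\mathbb P(z_i<u\sigma_i\mid\text{all other observations})\le4Lu.\tag{7}$$

Next let $s^2=\mathbb E\hat X_i^2$ and $\operatorname{Var}\hat X_i=\varrho^2s^2$, with $\varrho\in[0,1]$. We claim that
$$\mathbb P(|\hat X_i|<us)\le4(Lu)^{2/3}.\tag{8}$$
This is trivial if $s=0$ or $\varrho=0$. Otherwise we combine two bounds.

* If $\varrho\le1/2$, the event forces $|\hat X_i-\mathbb E\hat X_i|>s/2$. Its probability is therefore at most $4\varrho^2$. This bound is trivially true for $\varrho>1/2$.
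* If independent variables have densities bounded by $L$, a linear combination with a unit coefficient vector has density bounded by $\sqrt2L$ (Rudelson and Vershynin, 2015, Theorem 1.2). The probability is therefore at most $3Lu/\varrho$.

The minimum of the two bounds is at most $(4\varrho^2)^{1/3}(3Lu/\varrho)^{2/3}\le4(Lu)^{2/3}$, which proves (8).

Put $V=\sum_i\sigma_i^2\mathbb E\hat X_i^2$. By (6)–(8), $\sum_iz_i^2\hat X_i^2\ge u^4V/2$ except with probability $16(Lu)^{2/3}$. By Lemma 1(c), $\mathbb E(e'AX)^2\le2V$. So the first inequality in (1) holds with probability at most $16(Lu)^{2/3}+4/(tu^4)$.

Similarly, $\mathbb E\|A'e\|^2=\sum_iw_i\sigma_i^2$. By (6) and (7), $\sum_iw_iz_i^2\ge u^2\sum_iw_i\sigma_i^2/2$ except with probability $8Lu$. So the second inequality holds with probability at most
$$8Lu+2/(tu^2).\tag{9}$$
The total is at most $24(Lu)^{2/3}+6/(tu^4)=\alpha$. $\square$

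**Lemma 2.** *Let $y=\Pi+\xi$ and $x=\Pi+\zeta$, where $(\xi_i,\zeta_i)$ are independent mean-zero pairs with standard deviations at most $s_1$ and $s_2$, and $0<s_2\le s_1$. Put $\ell=\Pi'\Pi>0$ and*
$$\theta=\max\Big\{\frac{s_1s_2\sqrt{K^*}}\ell,\ s_1\sqrt{\frac b\ell},\ \frac{\|\Pi-A\Pi\|}{\sqrt\ell}\Big\}.$$
*If $\theta\le\varepsilon/(120\sqrt t)$, the test (1), with $x$ in place of $X$, rejects with probability at least $1-\varepsilon$. The same holds for the test in Proposition 1(b) if $b\theta\le\varepsilon/(120\sqrt t)$.*

**Proof of Lemma 2.** Since $\theta\le1/2$, we have $\Pi'A\Pi\ge\ell/2$ and $\|A\Pi\|^2\le9\ell/4$. Lemma 1 gives
$$\mathbb E(y_i-\hat y_i)^2\le\|\Pi-A\Pi\|^2+s_1^2b\le2\theta^2\ell,\qquad s_2^2\sum_iw_i\mathbb Ey_i^2\le s_2^2(b\ell+s_1^2K^*)\le2\theta^2\ell^2.$$

Use the two arguments of the minimum in $z_i$ separately:
$$z_i^2\hat x_i^2\le2(y_i-\hat y_i)^2(A\Pi)_i^2+2y_i^2\hat\zeta_i^2.$$
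Because $y_i$ and $\hat\zeta_i$ are independent, $\mathbb E\sum_iz_i^2\hat x_i^2\le(9+4)\theta^2\ell^2$. The same argument, with $\sum_iA_{ij}^2\le b^2$, gives $\mathbb E\sum_{i,j}z_i^2A_{ij}^2x_j^2\le8b^2\theta^2\ell^2$.

Let $F$ be the sum multiplying $t$ in the first inequality of the test. Set $m=1$ for (1) and $m=b$ for Proposition 1(b). In both cases $\mathbb EF\le21m^2\theta^2\ell^2$. Moreover,
$$\mathbb E(\xi'Ax)^2\le9\theta^2\ell^2,\qquad s_2^2\mathbb E\|A'\xi\|^2\le\theta^2\ell^2,\qquad \mathbb E(\Pi'A\zeta)^2\le s_2^2\|A'\Pi\|^2.$$

Let $k^2=5/\varepsilon$. By Markov's inequality, with probability at least $1-\varepsilon$ the following five bounds hold together:
$$F\le21k^2m^2\theta^2\ell^2,\qquad s_2^2\sum_iw_iz_i^2\le2k^2\theta^2\ell^2,\qquad |\xi'Ax|\le3k\theta\ell,$$
$$s_2\|A'\xi\|\le k\theta\ell,\qquad|\Pi'A\zeta|\le ks_2\|A'\Pi\|.$$

Suppose they hold and the test does not reject. Failure of the first inequality gives $|y'Ax|\le5\sqrt t\,km\theta\ell$. Failure of the second gives
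$$s_2\|A'\Pi\|\le s_2\|A'y\|+s_2\|A'\xi\|\le3\sqrt t\,k\theta\ell.$$
Therefore
$$\frac\ell2\le\Pi'A\Pi=y'Ax-\xi'Ax-\Pi'A\zeta\le11\sqrt t\,k^2m\theta\ell.$$
This means $m\theta\ge\varepsilon/(110\sqrt t)$, a contradiction. $\square$

**Proof of Theorem 3.** The test is unchanged if $y$ is replaced by $y/\Delta=\Pi+\eta/\Delta$. The standard deviation of $\eta_i/\Delta$ is at most $\sigma(1+1/\delta)\le2\sigma/\delta$. Apply Lemma 2 with $x=X$, $s_1=2\sigma/\delta$ and $s_2=\sigma$. Condition (2) gives $\theta\le2/\sqrt C=\varepsilon/(120\sqrt t)$. $\square$

**Proof of Corollary 1.** Sufficiency follows from Theorems 2 and 3, since $A\Pi=\Pi$ when $M\Pi=0$. If the ratio is bounded along a subsequence, Theorem 1(i) keeps the guaranteed power away from one along it. $\square$

**Proof of Proposition 1.** (a) For size, repeat the proof of Theorem 2 with $e$ in the role of $X$. For power, apply Lemma 2 to $y/\Delta$ with $x=y/\Delta$ and $s_1=s_2=2\sigma/\delta$.

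(b) Power follows from the last sentence of Lemma 2, as in the proof of Theorem 3. For size, keep $u$ and $\sigma_i$ as in the proof of Theorem 2. Put $T=e'AX$ and $V=\sum_i\sigma_i^2W_i$, which is now random. We use the convention $0/0=0$.

Let $S$ be a random subset that contains each index independently with probability $1/2$, and let $\mathbb E_S$ average over $S$ with the data fixed. Define
$$x_i^S=\sum_{j\notin S}A_{ij}X_j,\qquad T_S=\sum_{i\in S}e_ix_i^S,\qquad V_S=\sum_{i\in S}\sigma_i^2(x_i^S)^2.$$
We can write $2x_i^S=\hat X_i+\sum_j\epsilon_jA_{ij}X_j$ with independent random signs $\epsilon_j$, and $x_i^S$ is independent of the event $i\in S$. Hence
$$\mathbb E_ST_S=T/4,\qquad \mathbb E_S\big[\mathbf 1\{i\in S\}(x_i^S)^2\big]=W_i/8,\qquad \mathbb E_S(x_i^S)^4\le3(W_i/4)^2.$$
It follows that $\mathbb E_SV_S=V/8$ and, by Minkowski's inequality, that $(\mathbb E_SV_S^2)^{1/2}\le\sqrt3V/4$.

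For fixed $S$, conditioning on the observations outside $S$ gives $\mathbb E(T_S^2/V_S)\le1$. By Cauchy–Schwarz, $T^2\le2V\,\mathbb E_S(T_S^2/V_S)$. Thus $\mathbb E(T^2/V)\le2$.

Now let $B=\{i:z_i<u\sigma_i\}$ and
$$f_S=V_S^{-1}\sum_{i\in S\cap B}\sigma_i^2(x_i^S)^2\in[0,1].$$
The same conditioning and (7) give $\mathbb Ef_S\le4Lu$. Also
$$\sum_{i\in B}\sigma_i^2W_i=8\,\mathbb E_S(V_Sf_S)\le2\sqrt3\,V(\mathbb E_Sf_S)^{1/2}.$$
By Markov's inequality, $\mathbb E_Sf_S\le1/48$ except with probability $192Lu$. In that case the last display is at most $V/2$, so $\sum_iz_i^2W_i\ge u^2V/2$.

The first inequality of the test therefore holds with probability at most $192Lu+4/(tu^2)$. Adding (9), the size is at most $200Lu+6/(tu^2)\le\alpha$. $\square$

**Proof of Proposition 2.** Rescale so that $\sigma^2=2$, and label the pair $\{1,2\}$. Take $\Delta=\delta$, $\Pi=\sqrt\lambda\,(1,1,0,\dots,0)'$ and $(\eta_i,v_i)\sim N(0,I_2)$. This distribution belongs to $\mathcal A(\delta,\lambda,\sigma)$.

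Multiply $y_1$ and $y_2$ by independent random signs. The new law of $(y,X)$ is a null distribution with symmetric errors whose standardized sixth moments are at most 15. It is a mixture that gives weight $1/4$ to the alternative. The power at that alternative is thus at most $4\alpha$. $\square$

**Proof of Theorem 4.** Let $G_{ij}=A_{ij}A_{ji}\ge0$. Lemma 1 gives $\sum_{i,j}G_{ij}\le K^*$. Each row of $G$ sums to at most $b$, because $\sum_{j\ne i}P_{ij}^2/(M_{ii}M_{jj})\le bP_{ii}$. Note that $\tau\to\infty$ and $\tau b=o(\sqrt{K^*})$.

(i) Let $\sigma_i^2=\mathbb Ee_i^2$. The variance of $e'Ae$ is
$$V=\sum_{i\ne j}(A_{ij}^2+G_{ij})\sigma_i^2\sigma_j^2\asymp K^*.$$

We use a special case of de Jong (1987, Theorem 5.2). Let $\xi_i$ be independent with mean zero, unit variance and uniformly bounded fourth moments. If $H$ is symmetric with zero diagonal and $\|H\|/\|H\|_F\to0$, then $\xi'H\xi/(\sqrt2\|H\|_F)\Rightarrow N(0,1)$. Take $\xi_i=e_i/\sigma_i$ and $H_{ij}=\sigma_i\sigma_j(A_{ij}+A_{ji})/2$. Then $\|H\|=O(b)$ and $2\|H\|_F^2=V$, so $e'Ae/\sqrt V\Rightarrow N(0,1)$.

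Let $m_i=\mathbb Eq_i$. Since $0\le\sigma_i^2-m_i\le C^*/\tau$, we have $\mathbb E\widehat V=V+O(K^*/\tau)$. Split $\widehat V$ into three parts.

* The part $\sum_im_i\hat y_i^2$ is a quadratic form in $e$. Its variance is $O(\|A'\operatorname{diag}(m_i)A\|_F^2)=O(b^2K^*)$.
* In the part $\sum_i(q_i-m_i)\hat y_i^2$, the $i$th term has Hoeffding components indexed by sets of at most three observations that contain $i$. Each set occurs for at most three values of $i$. The variance is therefore at most $3\sum_i\operatorname{Var}(q_i)\mathbb E\hat y_i^4=O(\sum_iw_i^2)=O(bK^*)$.
* The part $q'Gq$ has variance $O\big(\sum_i(\sum_jG_{ij})^2\big)=O(bK^*)$.

All three variances are $o(K^{*2})$, so $\widehat V/V\to^p1$.

Finally, $\|A'e\|^2$ and $\sum_iw_iq_i$ both have mean $(1+o(1))\sum_iw_i\sigma_i^2\asymp K^*$ and variance $O(b^2K^*)$. The second inequality in (3) thus holds with probability tending to zero.

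(ii) Put $\vartheta=\Delta\Pi$ and $\ell=\|\vartheta\|^2$, so that $\ell/\sqrt{K^*}\to\infty$. The variances of the $\eta_i$ are bounded, so $\mathbb Eq_i\le O(1)+\min\{\vartheta_i^2,\tau\}$. Also $\mathbb E\hat y_i^2=(A\vartheta)_i^2+O(w_i)$, and $q_i$ is independent of $\hat y_i$. Using $\|A\vartheta\|^2\le9\ell/4$ and the row sums of $G$, we obtain
$$\mathbb E\widehat V=O(K^*+\tau b\ell)=o(\ell^2),\qquad \mathbb E\sum_iw_iq_i=O(K^*+b\ell)=o(\ell^2).$$
Since $\vartheta'A\vartheta\ge\ell/2$,
$$y'Ay\ge\ell/2-O_p\big(\sqrt\ell+\sqrt{K^*}+\|A'\vartheta\|\big),\qquad\|A'y\|\ge\|A'\vartheta\|-O_p(\sqrt{K^*}).$$

Along a subsequence on which $\|A'\vartheta\|/\ell\to0$, the first inequality in (3) holds with probability tending to one. Along a subsequence on which this ratio stays away from zero, the second does. Every subsequence has a further subsequence of one of these two kinds, which proves the claim. $\square$
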